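\documentclass[10pt]{amsproc}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{prop}{Proposition}[section]
 \newtheorem{lem}{Lemma}[section]
 \newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
 \newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
 \newtheorem{rem}{Remark}[section]
 \numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\con}{\mathrm{con}}
\newcommand{\dist}{\mathrm{dist}}

\title[Intervals in sums of homogeneous Cantor sets]
{Intervals in sums of homogeneous Cantor sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takahashi proved that if two homogeneous Cantor sets have a common contraction ratio, their dimensions add up to more than $1$, and the convolution of their uniform measures has an $L^2$-density, then a small perturbation of one of them produces an interval in the sumset. We give a short proof that rests on the pigeonhole principle and a union bound. It shows that the $L^2$ hypothesis is unnecessary. The same argument yields the companion theorems on the sum of a Cantor set with itself and on self-similar sets with overlaps.
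\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Introduction}
When does the sum of two Cantor sets contain an interval? The question goes back to Hall's work on continued fractions \cite{Hall}, and it is central to the theory of homoclinic bifurcations \cite{PT}. A conjecture of Palis predicts that the sum of two generic dynamically defined Cantor sets has interior unless it is a null set. Moreira and Yoccoz \cite{MY} settled the nonlinear case. The affine case remains open; see \cite{GLW} for a recent account.

Takahashi \cite{T} proved a weak form of the conjecture for homogeneous Cantor sets. In this form one may pass to a deep level of the construction and move each interval of that level by a small fraction of its length. His proof adapts the method of \cite{MY}, in which a random perturbation turns a carefully chosen set into a recurrent set. An $L^2$ estimate discards the pairs of intervals whose sums are too crowded. A construction on two successive levels then gives a candidate set whose measure is bounded below independently of the scale. The sequel \cite{T2} treats general self-similar Cantor sets and finds intervals in $\widetilde K+\lambda K'$ for most $\lambda$. It keeps both of these steps and also perturbs the individual contraction ratios.

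Two observations allow us to omit both steps. First, the candidate set need not be large. What has to be large is the \emph{product} of its measure and the number of independent chances that each of its points has to return to it. We take the candidate set to be the region where the sums are most crowded, and a one-line pigeonhole argument bounds this product from below, however the sums are distributed. Second, if the candidate set lies in a window of length comparable to $\epsilon$, then a perturbation of relative size $\epsilon$ can send a point to any part of it in a single step. So one level of the construction is enough.

Recurrent sets, and the idea of obtaining them from independent random perturbations and a union bound, are due to Moreira and Yoccoz \cite{MY}; we follow them and \cite{T} in this. Avila, Crovisier and Wilkinson \cite[Section 7.3]{ACW} give a closely related argument, in which they randomly perturb a high iterate of an affine iterated function system satisfying additional quantitative hypotheses. Covering by random translates is much older (see \cite{Rogers}), and the pigeonhole inequality that we use is standard. Our contribution is the choice of the candidate set, which requires no control of overlaps.

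\subsection{Homogeneous Cantor sets and main results}
We work with the definitions of \cite{T}. A \emph{system} is a finite family $\mathcal F=\{f_a\}_{a\in\mathcal A}$ of maps $f_a(t)=r_at+x_a$ with $0<r_a<1$. (For decreasing maps see Remark \ref{orientation}.) It \emph{generates} the unique nonempty compact set $K\subset\mathbb R$ with $K=\bigcup_a f_a(K)$, and such a set is called \emph{self-similar}. The \emph{similarity dimension} of $\mathcal F$ is the number $s$ with $\sum_a r_a^s=1$. For a word $w=a_1\cdots a_n$ put
\[
f_w=f_{a_1}\circ\cdots\circ f_{a_n},\qquad f_w(t)=r_wt+x_w,\qquad I(w)=f_w(\con(K)),
\]
where $\con(K)$ is the convex hull of $K$. The system $\mathcal F^n=\{f_w\}_{w\in\mathcal A^n}$ also generates $K$. We write $|\cdot|$ for Lebesgue measure and $\#$ for cardinality.

\begin{dfn}
If all $r_a$ equal $\rho$ and the intervals $I(a)$, $a\in\mathcal A$, are pairwise disjoint, then $K$ is a \emph{homogeneous Cantor set of ratio $\rho$}. Its Hausdorff dimension $d$ is given by $\#\mathcal A=\rho^{-d}$.
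\end{dfn}

\begin{dfn}
A self-similar set $\widetilde K$ is \emph{$\epsilon$-close} to $K$ if $|\con(\widetilde K)|=|\con(K)|$ and the two sets are generated by systems on a common alphabet such that each $\widetilde I(a)$ is a translate of $I(a)$ by at most $\epsilon|I(a)|$.
\end{dfn}

The main theorem is the following.

\begin{thm}\label{thm1}
Let $K,K'$ be homogeneous Cantor sets of the same ratio, whose dimensions satisfy $d+d'>1$. For every $\epsilon>0$ there is a homogeneous Cantor set $\widetilde K$, $\epsilon$-close to $K$, such that $\widetilde K+K'$ contains an interval.
\end{thm}

There is a version in which the two summands remain equal.

\begin{thm}\label{thm2}
Let $K$ be a homogeneous Cantor set of dimension $d>1/2$. For every $\epsilon>0$ there is a homogeneous Cantor set $\widetilde K$, $\epsilon$-close to $K$, such that $\widetilde K+\widetilde K$ contains an interval.
\end{thm}

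\begin{rem}
These are Theorems 1.1 and 1.2 of \cite{T} without the assumption that the convolution of the uniform measures has an $L^2$-density. That assumption can fail. If $K$ is generated by $\rho t$ and $\rho t+1-\rho$ with $1/4<\rho<1/3$, then $d>1/2$, but $K+K$ is generated by three maps of ratio $\rho$ and so is a null set.
\end{rem}

Finally, we allow overlaps and unequal ratios.

\begin{thm}\label{thm3}
Let $K$ be generated by a system of similarity dimension $s$. Suppose that $|K|>0$, or that $s>1$ and $K$ is not a point. For every $\epsilon>0$ there is a self-similar set that is $\epsilon$-close to $K$ and contains an interval.
\end{thm}

This contains \cite[Theorem 1.3]{T}, where the uniform self-similar measure on $K$ is assumed to have an $L^2$-density, since that forces $|K|>0$.

\subsection{Structure of the paper}
Section \ref{recurrence} recalls recurrent sets. In Section \ref{main} we state the key proposition and deduce Theorem \ref{thm1} from it. The proposition is proved in Section \ref{key}, and Section \ref{others} applies it to Theorems \ref{thm2} and \ref{thm3}.

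\section{Sums of homogeneous sets and recurrent sets}\label{recurrence}

\subsection{Recurrent sets}
We use the following form of the criterion in \cite{MY,T,T2}.

\begin{dfn}
A nonempty bounded set $\mathcal L\subset\mathbb R$ is \emph{recurrent} for the system $\{f_a\}$ if $\mathcal L\subset\bigcup_a f_a(\mathcal L)$.
\end{dfn}

\begin{lem}\label{rec}
A recurrent set is contained in the set $K$ generated by the system.
\end{lem}

\begin{proof}
The number $h=\sup_{t\in\mathcal L}\dist(t,K)$ is finite. Since $f_a(K)\subset K$, recurrence gives $h\leq(\max_a r_a)h$. Thus $h=0$.
\end{proof}

\subsection{Sums}
For $0<r<1$ and a nonempty finite set $X\subset\mathbb R$, the maps $t\mapsto rt+x$, $x\in X$, generate
\[
C_r(X)=\Big\{\sum_{j\geq0}\xi_jr^j:\ \xi_j\in X\Big\}.
\]
Any system that includes these maps generates a set containing $C_r(X)$. Adding series term by term gives
\begin{equation}\label{sum}
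C_r(X+Y)=C_r(X)+C_r(Y).
\end{equation}

\section{Proof of the main theorem}\label{main}

\subsection{Perturbation}
Our perturbations translate the maps of a system without changing the convex hull.

\begin{lem}\label{hull}
Let $\{f_a\}$ generate $K$, with $\con(K)=[0,1]$. Suppose that $|\tau_a|\leq\epsilon r_a$ and $I(a)+\tau_a\subset[0,1]$ for all $a$, and that $\tau_a=0$ whenever $I(a)$ contains $0$ or $1$. Then the set $\widetilde K$ generated by $\{f_a+\tau_a\}$ has convex hull $[0,1]$ and is $\epsilon$-close to $K$.
\end{lem}

\begin{proof}
The new maps send $[0,1]$ into itself, and $\{0,1\}$ is recurrent for those that were not moved. Hence $\{0,1\}\subset\widetilde K\subset[0,1]$, and so $\widetilde I(a)=I(a)+\tau_a$.
\end{proof}

The translations are supplied by the following key proposition.

\begin{prop}\label{keyprop}
Fix $\sigma>1$ and $R,\delta>0$, and let $r>0$ be small enough in terms of these three numbers. Let $x_1,\dots,x_p\in[0,R]$, with repetitions allowed, and let $Y\subset[0,R]$ be a set whose points are at least $\delta r$ apart. Suppose that
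\[
p\cdot\#Y\geq r^{-\sigma}.
\]
Then there is a set $\widetilde X=\{\tilde x_1,\dots,\tilde x_p\}$, with $|\tilde x_i-x_i|\leq2\delta r$ for all $i$, such that $C_r(\widetilde X+Y)$ contains an interval.
\end{prop}

\subsection{Deduction of Theorem \ref{thm1}}\label{deduction}
Let $\mathcal F=\{f_a\}_{a\in\mathcal A}$ and $\mathcal F'=\{f'_b\}_{b\in\mathcal A'}$ be the systems of ratio $\rho$ that define $K$ and $K'$. After translations and a common dilation, $\con(K)=[0,1]$ and $\con(K')=[0,\ell]$. Let $\gamma>0$ be the least distance between two of the intervals $I(a)$. Fix
\[
1<\sigma<d+d',\qquad R=\max\{1,\ell\},\qquad \delta=\min\{\epsilon/2,\ \gamma/5,\ \ell\}.
\]

Take $n$ large and put $r=\rho^n$. The $r^{-d}$ intervals $I(w)=[x_w,x_w+r]$, $w\in\mathcal A^n$, are separated by gaps of length at least $\gamma\rho^{n-1}>4\delta r$. Let $W$ be $\mathcal A^n$ with the words of the leftmost and rightmost intervals removed. Let $Y=\{f'_v(0):v\in(\mathcal A')^n\}$. Its points are the left endpoints of $r^{-d'}$ disjoint intervals of length $\ell r$, so they are at least $\delta r$ apart. For large $n$,
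\[
\#W\cdot\#Y=(r^{-d}-2)\,r^{-d'}\geq r^{-\sigma}.
\]
Proposition \ref{keyprop}, applied to $(x_w)_{w\in W}$ and $Y$, provides $\widetilde X=\{\tilde x_w:w\in W\}$.

In $\mathcal F^n$, replace $f_w$ by $t\mapsto rt+\tilde x_w$ for each $w\in W$, and let $\widetilde K$ be the set generated by the new system. Each interval moves by at most $2\delta r\leq\epsilon r$. The intervals therefore stay disjoint and keep their order, and the two outer ones do not move. By Lemma \ref{hull}, $\widetilde K$ is a homogeneous Cantor set that is $\epsilon$-close to $K$. By \eqref{sum},
\[
\widetilde K+K'\supset C_r(\widetilde X)+C_r(Y)=C_r(\widetilde X+Y),
\]
and the last set contains an interval. \qed

\section{Proof of the key proposition}\label{key}

\subsection{Construction of $\mathcal L$}
Dividing all the points and $R$ by $\delta$, we may assume that $\delta=1$. The sums $x_i+y$, $y\in Y$, lie in $[0,2R]$. So for some integer $m$, the number $N$ of pairs $(i,y)$ with $x_i+y\in[m,m+1)$ satisfies
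\begin{equation}\label{window}
N\geq r^{-\sigma}/(2R+1).
\end{equation}
Subtracting $m$ from all the $x_i$ and $\tilde x_i$ only translates $C_r(\widetilde X+Y)$, so we may take this window to be $[0,1)$.

Put $M=\lceil1/r\rceil$ and divide $[0,1)$ into $M$ half-open \emph{cells} of length $1/M\leq r$. Say that a pair $(i,y)$ \emph{belongs} to a cell if $x_i+y$ lies in it. Label the cells $Q_1,\dots,Q_M$ so that the numbers $N_j$ of pairs belonging to $Q_j$ satisfy $N_1\geq\dots\geq N_M$. Choose $k$ to maximize $kN_k$, and set
\[
\mathcal L=Q_1\cup\dots\cup Q_k.
\]
Since $N_j\leq kN_k/j$ for every $j$, summing over $j$ gives
\begin{equation}\label{pigeon}
N\leq kN_k(1+\log M).
\end{equation}

\subsection{Recurrence of $\mathcal L$}
Let $\omega_1,\dots,\omega_p$ be independent and uniformly distributed on $[-2,2]$, and put $\tilde x_i=x_i+r\omega_i$. The set $C_r(\widetilde X+Y)$ is generated by the maps
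\[
g_{i,y}(t)=x_i+y+r(t+\omega_i).
\]
As $\mathcal L$ contains an interval, it suffices by Lemma \ref{rec} to show that $\mathcal L$ is recurrent for these maps with positive probability. Divide each of $Q_1,\dots,Q_k$ into $2M$ half-open \emph{pieces} of length $1/(2M^2)\leq r/(2M)$.

\begin{claim}
For each piece $P$, the probability that none of the sets $g_{i,y}(\mathcal L)$ contains $P$ is at most $\exp(-kN_k/(8M))$.
\end{claim}

\begin{proof}
Let $P\subset Q_j$, where $j\leq k$, and let $z$ be the left endpoint of $P$. Take a pair $(i,y)$ belonging to $Q_j$. The interval $g_{i,y}^{-1}(P)$ is at most half as long as a cell, and its left endpoint is
\[
\frac{z-x_i-y}{r}-\omega_i.
\]
Since $z$ and $x_i+y$ lie in the same cell, the fraction has absolute value less than $1$. So this endpoint is uniformly distributed on an interval of length $4$ that contains $[0,1]$. With probability $k/(8M)$ it falls in the left half of one of $Q_1,\dots,Q_k$, and in that event $P\subset g_{i,y}(\mathcal L)$.

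This event depends only on $\omega_i$. Distinct pairs belonging to $Q_j$ have distinct indices $i$, because points of $Y$ are at least $r$ apart while points of $Q_j$ are less than $r$ apart. We thus have $N_j\geq N_k$ independent events, and the probability that all of them fail is at most $(1-k/(8M))^{N_k}\leq\exp(-kN_k/(8M))$.
\end{proof}

There are at most $2M^2$ pieces. By the claim, \eqref{pigeon} and \eqref{window}, the probability that some piece lies in none of the sets $g_{i,y}(\mathcal L)$ is at most
\[
2M^2\exp\left(-\frac{r^{-\sigma}}{8(2R+1)M(1+\log M)}\right).
\]
Since $M\leq2/r$ and $\sigma>1$, this tends to $0$ as $r\to0$. Once it is less than $1$, some choice of the $\omega_i$ makes $\mathcal L$ recurrent. This proves Proposition \ref{keyprop}, and with it Theorem \ref{thm1}. \qed

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{others}

\subsection{Proof of Theorem \ref{thm2}}
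Keep the notation of Section \ref{deduction}, with $K'=K$. Split $W$ into two parts $W_1,W_2$ whose sizes differ by at most one. Since $\sigma<2d$, we have $\#W_1\cdot\#W_2\geq r^{-\sigma}$ for large $n$. Apply Proposition \ref{keyprop} to $(x_w)_{w\in W_1}$ and $Y=\{x_w:w\in W_2\}$, and move only the maps indexed by $W_1$. As before, the resulting set $\widetilde K$ is a homogeneous Cantor set that is $\epsilon$-close to $K$. It contains both $C_r(\widetilde X)$ and $C_r(Y)$, so $\widetilde K+\widetilde K\supset C_r(\widetilde X+Y)$ contains an interval. \qed

\subsection{Proof of Theorem \ref{thm3}}
If $|K|>0$, then $|K|\leq\sum_a r_a|K|$ shows that $s\geq1$. By a theorem of Schief \cite{Schief}, a self-similar subset of $\mathbb R$ with similarity dimension $1$ and positive Lebesgue measure has nonempty interior. So in the borderline case $s=1$ no perturbation is needed.

Assume now that $s>1$ and $\con(K)=[0,1]$, and fix $1<\sigma<s$. At least one endpoint of any $I(a)$ is a point of $K\cap(0,1)$. A sufficiently short interval $I(u)$ containing that point satisfies $I(u)\subset(0,1)$; fix such a word $u$.

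We pass to maps of equal ratio by a standard count (compare \cite{PS}). The ratios $r_w$, $w\in\mathcal A^n$, take at most $(n+1)^{\#\mathcal A}$ values, and $\sum_w r_w^s=1$. Hence there is a set $W\subset\mathcal A^n$ on which $r_{uw}$ has a constant value $r$ and
\[
\#W\cdot r^s\geq r_u^s\,(n+1)^{-\#\mathcal A}.
\]
Since $r\leq(\max_a r_a)^n$, it follows that $\#W\geq r^{-\sigma}$ for large $n$.

Apply Proposition \ref{keyprop} to $(x_{uw})_{w\in W}$ with $Y=\{0\}$, $R=1$ and $\delta=\epsilon/2$. Move the maps $f_{uw}$, $w\in W$, accordingly, and keep all the other maps indexed by words of the same length. For large $n$ the moved intervals stay in $(0,1)$, because they lie within $\epsilon r$ of $I(u)$. By Lemma \ref{hull} the new system generates a set that is $\epsilon$-close to $K$. This set contains $C_r(\widetilde X)$, and hence an interval. \qed

\begin{rem}\label{orientation}
The three theorems remain true if maps $f_a(t)=\eta_ar_at+x_a$ with $\eta_a=\pm1$ are admitted. Let $\eta_w$ be the sign of the slope of $f_w$. For even $n$,
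\[
\sum_{w\in\mathcal A^n}\eta_wr_w^s=\Big(\sum_{a\in\mathcal A}\eta_ar_a^s\Big)^n\geq0,
\]
so the increasing maps contribute at least half of $\sum_w r_w^s=1$. Use only these maps when choosing $W$ and $Y$, and in the last proof replace $u$ by $uu$. The lower bounds on the counts lose only a constant factor, and the rest of each proof is unchanged.
\end{rem}

\begin{thebibliography}{00}
\bibitem{ACW} A.\ Avila, S.\ Crovisier, A.\ Wilkinson, $C^1$ density of stable ergodicity, arXiv:1709.04983.
\bibitem{GLW} A.\ Gorodetski, A.\ Luna, W.\ Wood, On sums of ``small'' Cantor sets, preprint (arXiv:2610.17005).
\bibitem{Hall} M.\ Hall, On the sum and product of continued fractions, \textit{Ann.\ of Math.} \textbf{48} (1947), 966--993.
\bibitem{MY} C.\ G.\ Moreira, J.-C.\ Yoccoz, Stable intersections of regular Cantor sets with large Hausdorff dimensions, \textit{Ann.\ of Math.} \textbf{154} (2001), 45--96.
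\bibitem{PT} J.\ Palis, F.\ Takens, \textit{Hyperbolicity and sensitive chaotic dynamics at homoclinic bifurcations}, Cambridge University Press, Cambridge, 1993.
\bibitem{PS} Y.\ Peres, P.\ Shmerkin, Resonance between Cantor sets, \textit{Ergodic Theory Dynam.\ Systems} \textbf{29} (2009), 201--221.
\bibitem{Rogers} C.\ A.\ Rogers, A note on coverings, \textit{Mathematika} \textbf{4} (1957), 1--6.
\bibitem{Schief} A.\ Schief, Separation properties for self-similar sets, \textit{Proc.\ Amer.\ Math.\ Soc.} \textbf{122} (1994), 111--115.
\bibitem{T} Y.\ Takahashi, Sums of two homogeneous Cantor sets, \textit{Trans.\ Amer.\ Math.\ Soc.} \textbf{372} (2019), 1817--1832 (arXiv:1710.10066).
\bibitem{T2} Y.\ Takahashi, Sums of two self-similar Cantor sets, arXiv:1808.05758.
\end{thebibliography}
\end{document}
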